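# Scattering for the defocusing Hartree equation at every subcritical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing Hartree equation on $\mathbb R^d$ with potential $|x|^{-\gamma}$, where $d\ge3$ and $2<\gamma<\min(4,d)$. We prove global well-posedness and scattering in $H^s$ for every $s>\gamma/2-1$, with no size or symmetry assumption. This is the whole scaling-subcritical range. In fact no positive power of extra regularity is needed: a weight $\exp(\beta\sqrt{\log|\xi|})$ on top of the critical norm suffices. This stronger result also holds for the defocusing cubic Schrödinger equation on $\mathbb R^3$.

## 1. Introduction

We study
$$i\partial_tu+\Delta u=F(u):=(V*|u|^2)u,\qquad u(0)=u_0,\tag{1.1}$$
on $\mathbb R\times\mathbb R^d$ in two cases:

- **(H)** $V=|x|^{-\gamma}$, with $d\ge3$ and $2<\gamma<\min(4,d)$.
- **(C)** $V=\delta_0$ and $d=3$. This is the cubic equation, and we put $\gamma=3$.

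The scaling $u\mapsto\lambda^{d/2-\sigma}u(\lambda^2t,\lambda x)$ preserves (1.1) and the $\dot H^\sigma$ norm, where
$$\sigma=\frac\gamma2-1\in(0,1).$$
For local well-posedness when $s\ge\sigma$, and for ill-posedness results at lower regularity, see [8].

### Previous results

In case (H), scattering in $H^1$ is due to Ginibre–Velo [6] and Nakanishi [11]. Below $H^1$, Chae, Hong, Kim and Yang [2] treated $d=3$ and $s>\max\big(\frac12,\frac{4(\gamma-2)}{3\gamma-4}\big)$. Miao, Xu and Zhao [9] proved global well-posedness and scattering for
$$2<\gamma<3\le d,\qquad s>\frac{4(\gamma-2)}{3\gamma-4}.$$
To my knowledge this is still the best result for general data in that range of $\gamma$. Miao, Xu and Yang [10] reached $s>\sigma$ for radial data when $d=4$ and $3<\gamma<4$.

In case (C), Colliander, Keel, Staffilani, Takaoka and Tao [4] proved scattering for $s>4/5$. After several improvements, the range $s>1/2$ was obtained by Dodson [5] for radial data, and recently by Su and Zhao [13] for all data.

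### New results

Let $Z(J)=L^6_tL^r_x(J\times\mathbb R^d)$ with $r=6d/(3d+4-3\gamma)$. This norm is scale invariant. Uniqueness is understood in the Strichartz class of Section 2.

**Theorem 1.** *Assume (H) and let $s>\gamma/2-1$. Then (1.1) is globally well-posed in $H^s$, and*
$$\sup_{t\in\mathbb R}\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s}),\qquad \|u\|_{Z(\mathbb R)}\le C_s(1+\|u_0\|_{H^s})^{C_s}.$$
*There are $u_\pm\in H^s$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$. The wave operators exist on all of $H^s$.*

**Theorem 2.** *Assume (H) or (C). There is $\beta=\beta(d,\gamma)$ with the following property. Suppose that*
$$\|u_0\|_*:=\|u_0\|_{L^2}+\sup_{N\ge1\ \mathrm{dyadic}}N^\sigma e^{\beta\sqrt{\log N}}\|P_Nu_0\|_{L^2}<\infty .$$
*Then the $H^\sigma$ solution of (1.1) is global and scatters in $H^\sigma$ in both time directions. Moreover,*
$$\|u\|_{L^\infty_tH^\sigma_x}+\|u\|_{Z(\mathbb R)}\le C(\|u_0\|_*).$$

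Theorem 1 lowers the threshold of [9] to the scaling exponent. For $\gamma=5/2$, for example, it goes from $4/7$ to $1/4$. The theorem also removes the radial and dimensional restrictions of [10].

The class in Theorem 2 strictly contains $\bigcup_{s>\sigma}H^s$, so in case (C) it extends the theorem of [13]. We do not treat arbitrary data in $H^\sigma$.

### Method and credit

From Su and Zhao [13] we take a directional functional that pairs high-frequency mass with low-frequency energy through a band-limited weight. We also follow them in deriving from it a linear recursion in frequency. The frequency induction goes back to Dodson's long-time Strichartz estimates (see [5]), and related bilinear identities are due to Planchon and Vega [12]. We apply the interaction Morawetz estimate of [4] to truncations of the solution, as in [3, 9].

The new points are as follows.

1. We replace $L^2_{t,x}$ norms of products by a Morrey-type seminorm, which bounds the mass of pairs at distance at most $R$ by $R^3$. It works in every dimension $d\ge3$.
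2. For $\gamma\le3$, the tail of $|x|^{-\gamma}$ is not summable against $R^3$. We arrange every error term so that the long-range part of $V$ enters only through its gradient. The gradient is summable exactly when $\gamma>2$.
3. The Hartree energy flux is nonlocal. We bound it by the local energy density, one spatial scale at a time.
4. We propagate a family of truncated energies in place of one modified energy. This allows a subpolynomial frequency envelope.

## 2. Local theory and reduction to an a priori bound

The letters $K,L,M,N$ denote powers of $2$. The *spectrum* of a function is the support of its spatial Fourier transform. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put
$$P_{\le N}=\chi(D/N),\qquad P_N=P_{\le N}-P_{\le N/2},\qquad P_{>N}=1-P_{\le N},$$
and write $f_{\le N}$, $f_N$, $f_{>N}$ accordingly. Let $2^*=2d/(d-2)$ and $\langle f,g\rangle=\int f\bar g$. The energy is
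$$E(f)=\int|\nabla f|^2+\tfrac12(V*|f|^2)|f|^2 .$$
By the Sobolev and Hardy–Littlewood–Sobolev inequalities,
$$E(f)\lesssim(1+\|f\|_{\dot H^\sigma}^2)\|\nabla f\|_2^2.\tag{2.1}$$

Define
$$\frac1{r_0}=\frac12-\frac1{3d},\qquad \frac1q=\frac12-\frac2{3d},\qquad\theta=\frac{\sigma r_0}{d}\in(0,1).$$
The pairs $(6,r_0)$ and $(3,q)$ are admissible, and $\frac1r=\frac1{r_0}-\frac\sigma d=\frac{1-\theta}{r_0}$. Let
$$\|u\|_{S^s}=\|\langle\nabla\rangle^su\|_{L^\infty_tL^2_x\cap L^2_tL^{2^*}_x}.$$
Sobolev embedding gives $\|u\|_Z\lesssim\|u\|_{S^\sigma}$.

Convolution with $V$ maps $L^{r/2}$ to $L^{3d/4}$, and $L^{2d/(2d-\gamma)}$ to $L^{2d/\gamma}$. The fractional Leibniz rule therefore gives
$$\|\langle\nabla\rangle^sF(u)\|_{L^{3/2}_tL^{q'}_x}\lesssim_s\|u\|_Z^2\|u\|_{S^s}\qquad(s\ge0).$$
With the Strichartz estimates [7], this yields the following standard facts (see [1, 8]).

- For $u_0\in H^s$ with $s\ge\sigma$, there is a unique maximal solution in $C_tH^s\cap S^s_{\rm loc}$. Its lifespan does not depend on $s$, and its mass is conserved. On compact subintervals of the lifespan it depends continuously on $u_0$ in $S^s$.
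- If the $Z$ norm over the lifespan is finite, then $u$ is global, scatters in $H^s$, and satisfies $\|u\|_{S^s(\mathbb R)}\le C(s,\|u\|_Z)\|u_0\|_{H^s}$.
- Each $u_\pm\in H^s$ is the scattering state of a unique $S^s$ solution defined near $t=\pm\infty$.

Splitting a time interval into $O(1+\|u\|_Z^6)$ pieces of small $Z$ norm also gives
$$\|u\|_{L^2_tL^{2^*}_x}^2\lesssim(1+\|u\|_Z)^6\|u_0\|_2^2,\qquad
\|\langle\nabla\rangle^\sigma u\|_{L^6_tL^{r_0}_x}\lesssim(1+\|u\|_Z)\|u\|_{L^\infty_tH^\sigma_x}.\tag{2.2}$$

Both theorems follow from the next statement.

**Proposition 3.** *There are $b\ge1$ and $N_0$, depending only on $d$ and $\gamma$, such that the following holds. Let $N_*\ge N_0$ be dyadic. Let $u\in C([0,T];H^\infty)$ solve (1.1), with $\|u_0\|_2\le1$ and*
$$E(P_{\le N}u_0)\le N^{2-2\sigma}e^{-2b\sqrt{\log N}}\qquad\text{for all }N\ge N_*.\tag{2.3}$$
*Then $\|u\|_{Z([0,T])}\le N_*^{3/\theta}$.*

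**Proof of Theorems 1 and 2.** Take $\beta=b+1$ and suppose $\|u_0\|_*<\infty$. Then $\|u_0\|_{H^\sigma}\lesssim\|u_0\|_*$.

Scaling multiplies the $L^2$ norm by $\lambda^{-\sigma}$. Using a dyadic $\lambda\sim(1+\|u_0\|_2)^{1/\sigma}$, we may assume $\|u_0\|_2\le1$. The new value of $\|u_0\|_*$ is bounded in terms of the old one. By (2.1),
$$E(P_{\le N}u_0)\le C(\|u_0\|_*)\,N^{2-2\sigma}e^{-2(b+1)\sqrt{\log N}}\qquad(N\ge1).$$
So (2.3) holds for some $N_*$ depending only on $\|u_0\|_*$.

The same $N_*$ works for all the smooth data $P_{\le M}u_0$, which converge to $u_0$ in $H^\sigma$. By Proposition 3, time reversal and continuous dependence, the $Z$ norm of $u$ over its lifespan is at most $2N_*^{3/\theta}$. The local theory now gives Theorem 2.

If $s>\sigma$, then $\|u_0\|_*\lesssim_s\|u_0\|_{H^s}$. So the local theory also gives Theorem 1, apart from the polynomial bound. For that bound we may assume $s\le1$. The rescaled data then have truncated energies at most $C(1+\|u_0\|_{H^s})^CN^{2-2s}$, where $u_0$ denotes the original data. Hence $N_*$ can be taken polynomial in $1+\|u_0\|_{H^s}$. ∎

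The rest of the paper proves Proposition 3.

## 3. The bootstrap

The number $b\ge1$ is chosen in Section 7. Throughout, $N_*$ is large in terms of $b,d,\gamma$. **Implicit constants depend only on $d$ and $\gamma$.**

Put
$$\varepsilon=e^{-b\sqrt{\log N_*}},\qquad N_\flat=\varepsilon^{1/2}N_*,\qquad\Lambda=N_*^{3/\theta},$$
$$c_N=N^{-\sigma}e^{-b\sqrt{\log N}}\quad(N\ge N_*),\qquad c_N=\frac{N_*}{N}c_{N_*}\quad(N<N_*).$$
For large $N_*$ we have $N_\flat\ge N_*^{1/2}$, and
$$2^\sigma\le c_N/c_{2N}\le2,\qquad Nc_N\ge1\qquad\text{for all }N,\tag{3.1}$$
$$(\log N)^2N^{2\sigma}c_N^2\le\varepsilon^{3/4}\qquad\text{for }N\ge N_\flat.\tag{3.2}$$
To check (3.2) when $N_\flat\le N\le N_*$, note that $N^{2\sigma}c_N^2=(N_*/N)^{2-2\sigma}\varepsilon^2\le\varepsilon$.

Let $J=[0,T']\subset[0,T]$, and assume
$$\sup_{t\in J}E(u_{\le N}(t))\le3N^2c_N^2\quad\text{for all }N\ge N_*,\qquad\|u\|_{Z(J)}\le\Lambda.\tag{B}$$
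We will improve $3$ to $2$ and $\Lambda$ to $\Lambda/2$. The functions $t\mapsto E(u_{\le N}(t))/(Nc_N)^2$ are equicontinuous, because $u\in C_tH^1$ and $Nc_N\ge1$. So this improvement proves Proposition 3 by continuity. From now on, all spacetime norms are taken over $J$.

**Consequences of (B).** We have $E(P_{\le N}f)\lesssim E(f)$. For the potential term, use $|k*f|^2\le\|k\|_1\,(|k|*|f|^2)$ together with $V\ge0$ and $\widehat V\ge0$. Since $u_{\le N}=P_{\le N}u_{\le N_*}$ for $N<N_*$, we obtain on $J$, for all $N$,
$$E(u_{\le N})\lesssim N^2c_N^2,\qquad\|u_N\|_2\lesssim c_N,\qquad\|u\|_{H^\sigma}\lesssim N_*.\tag{3.3}$$
By (2.2),
$$\|u\|^2_{L^2_tL^{2^*}_x}\lesssim\Lambda^6,\qquad\|\langle\nabla\rangle^\sigma u\|_{L^6_tL^{r_0}_x}\lesssim N_*\Lambda.\tag{3.4}$$

Now let $N\ge N_\flat$, $v=u_{\le N}$ and $W=V*|v|^2$. By (3.2) and (3.3), $\|v\|_{2^*}^2\lesssim N^{4-\gamma}$. We claim that
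$$\|v\|_\infty^2\lesssim N^{d+2-\gamma},\qquad\|W\|_\infty\lesssim N^2.\tag{3.5}$$
The first bound is Bernstein's inequality. In case (C) it is the same as the second.

In case (H), write $W=\sum_{R\in2^{\mathbb Z}}W_R$, where $W_R=(V1_{R/2<|x|\le R})*|v|^2$. Then
$$W_R\lesssim R^{-\gamma}\min\big(R^2\|v\|_{2^*}^2,\,R^d\|v\|_\infty^2\big)\lesssim N^2\min\big((NR)^{2-\gamma},(NR)^{d-\gamma}\big).$$
Since $2<\gamma<d$, this proves (3.5). It also gives
$$\sum_R\|W_R\|_{L^\infty_{t,x}}^{1/2}\lesssim N.\tag{3.6}$$

## 4. A two-particle seminorm

For functions $f,g$ on $J\times\mathbb R^d$ and $R>0$, define
$$I_R(f,g)=\sup_{z\in\mathbb R^d}\int_J\iint_{|x-y-z|\le R}|f(t,x)|^2|g(t,y)|^2\,dx\,dy\,dt,$$
$$[f,g]^2=\sup_{R>0}R^{-3}I_R(f,g).$$
The quantity $[f,g]$ is symmetric. In each argument it is a seminorm that is invariant under spatial translations.

Write $f\prec g$ if $|f(t)|\le\mu*|g(t)|$ for some positive measure $\mu$ of mass $O(1)$ that does not depend on $t$. This relation is transitive. By Minkowski's inequality,
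$$f\prec f'\quad\Longrightarrow\quad[f,g]\lesssim[f',g].$$
Finally, let $\Gamma_N(x)=N^\gamma(1+N|x|)^{-\gamma-1}$.

**Lemma 4.**

(a) *We have $I_R(f,f)\lesssim\int_J\iint_{|x-y|\le R}|f(x)|^2|f(y)|^2$ and $[f,g]^2\lesssim[f,f]\,[g,g]$.*

(b) *If $f$ has spectrum in $|\xi|\le K$, then*
$$[f,g]^2\lesssim\sup_{R\ge1/K}R^{-3}I_R(f,g)\lesssim K\|f\|_{L^\infty_tL^2_x}^2\|g\|_{L^2_tL^{2^*}_x}^2,$$
$$\|f\|_{L^4_{t,x}}^4\lesssim K^{d-3}[f,f]^2.$$

(c) *We have*
$$\int_J\iint\Gamma_N(x-y)\,|f_1f_2|(x)\,|g_1g_2|(y)\lesssim N^{\gamma-3}[f_1,g_1]\,[f_2,g_2].$$

**Proof.** (a) Tile $\mathbb R^d$ by cubes $Q$ of diameter $R$. For fixed $z$, the condition $|x-y-z|\le R$ links each cube to $O(1)$ cubes. By Cauchy–Schwarz,
$$I_R(f,g)^2\lesssim\Big(\int_J\sum_Q\|f\|_{L^2(Q)}^4\Big)\Big(\int_J\sum_Q\|g\|_{L^2(Q)}^4\Big).$$
Both claims follow.

(b) Let $k(x)=K^d(1+K|x|)^{-d-1}$. Since $f=P_{\le K}f$, we have $|f|^2\lesssim k*|f|^2$. Summing over cubes of diameter $1/K$ gives
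$$\sup_z\int_J\iint k(x-y-z)|f(x)|^2|g(y)|^2\lesssim K^dI_{1/K}(f,g).$$
Taking $g=f$ proves the $L^4$ bound.

For $R\le1/K$ we have $1_{|x|\le R}*k\lesssim R^dk$, and hence $I_R(f,g)\lesssim(RK)^dI_{1/K}(f,g)$. Since $d\ge3$, these radii may be dropped from the supremum. For $R\ge1/K$, use that $\int_B|g|^2\lesssim R^2\|g\|_{2^*}^2$ on any ball $B$ of radius $R$.

(c) We have $\Gamma_N\lesssim N^{-1}\sum_{R\ge1/N}R^{-\gamma-1}1_{|x|\le R}$, with $R$ dyadic. By Cauchy–Schwarz, the integral is at most a constant times
$$N^{-1}\sum_{R\ge1/N}R^{2-\gamma}\,[f_1,g_1][f_2,g_2].$$
The sum is $O(N^{\gamma-2})$ because $\gamma>2$. ∎

Fix $A=2^{30}$. Our main quantities are
$$B_N=[u_{\le AN},u_{>N/A}],\qquad\Sigma_N=\sum_{M\ge N}M^{\gamma-3}B_M^2.$$
Since $u\in C(J;H^\infty)$, Lemma 4(b) shows that $B_M$ is finite and decays faster than any power of $M$.

At scale $N$, call a function $f$

- *low* if $f\prec u_{\le AN}$,
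- *high* if $f\prec u_{>N/A}$,
- *middle* if it is both low and high.

For example, let $T$ be convolution with a measure of mass $O(1)$. Then $Tu$ is low if the symbol of $T$ vanishes for $|\xi|\ge AN$. It is high if the symbol vanishes for $|\xi|\le2N/A$. From the definitions, and from $u=u_{\le N}+u_{>N}$,
$$[\text{low},\text{high}]\lesssim B_N,\qquad[\text{middle},u]\lesssim B_N.\tag{4.1}$$

## 5. Local conservation laws for truncated solutions

Let $P=p(D/N)$, where either $p=\chi$, or $p$ is real, smooth and supported in $\frac12\le|\xi|\le2$. Only finitely many symbols $p$ will be used, and they depend only on $d$. Put $\iota=p(0)\in\{0,1\}$ and
$$w=Pu,\qquad\rho=|w|^2,\qquad j=2\operatorname{Im}(\bar w\nabla w),\qquad W=V*\rho,\qquad e=|\nabla w|^2+\tfrac12W\rho.$$
Then
$$i\partial_tw+\Delta w=\iota Ww+G,\qquad G=PF(u)-\iota F(w).$$
Define the sources of mass, momentum and energy by
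$$\mathfrak m=2\operatorname{Im}(\bar wG),\qquad\mathfrak p=2\operatorname{Re}(\bar G\nabla w-\bar w\nabla G),$$
$$\mathfrak e=2\operatorname{Im}(\nabla\bar w\cdot\nabla G)+\tfrac12W\mathfrak m+\tfrac12\rho\,(V*\mathfrak m).$$
Direct computation, with summation over repeated indices, gives
$$\partial_t\rho=-\nabla\cdot j+\mathfrak m,\tag{5.1}$$
$$\partial_tj_k=\partial_k\Delta\rho-4\partial_l\operatorname{Re}(\partial_k\bar w\,\partial_lw)-2\iota\rho\,\partial_kW+\mathfrak p_k.\tag{5.2}$$
When $\iota=1$ we also have
$$\partial_t|\nabla w|^2=-2\nabla\cdot\operatorname{Im}(\nabla\bar w\,\Delta w)-j\cdot\nabla W+2\operatorname{Im}(\nabla\bar w\cdot\nabla G).$$
Combining this with (5.1), we get, for any real $\phi$ that is bounded together with its derivatives,
$$\begin{aligned}\int\phi\,\partial_te={}&\int\nabla\phi\cdot\Big(2\operatorname{Im}(\nabla\bar w\,\Delta w)+\tfrac12Wj\Big)\\&+\frac12\int j\cdot\Big(\nabla\big(V*(\phi\rho)\big)-\phi\nabla W\Big)+\int\phi\,\mathfrak e.\end{aligned}\tag{5.3}$$

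**Lemma 5 (sources).** *Let $N\ge N_\flat$. Let $\phi(t,x)$ be real and bounded, with spectrum in $|\xi|\le2^{-20}N$. Then*
$$\int_J\Big(\Big|\int\phi\,\mathfrak m\Big|+N^{-1}\Big|\int\phi\,\mathfrak p\Big|+\iota N^{-2}\Big|\int\phi\,\mathfrak e\Big|\Big)dt\lesssim\|\phi\|_{L^\infty_{t,x}}\Sigma_N.$$

**Proof.** Normalize so that $|\phi|\le1$. Then $|\nabla\phi|\lesssim N$ by Bernstein's inequality. Split the potential as
$$V=V^0+V^1,\qquad V^0=P_{\le N/64}V,\qquad V^1=\sum_{M\ge N/32}P_MV.$$
The function $P_1V$ is Schwartz, and $|\nabla P_{\le1}V|\lesssim(1+|x|)^{-\gamma-1}$. By homogeneity,
$$|\nabla V^0|\lesssim N\Gamma_N,\qquad|P_MV|\lesssim\Gamma_M.\tag{5.4}$$
Also, $P_{>M}V$ is a measure of total variation $O(M^{\gamma-d})$. In case (H) this follows by summing $\|P_{M'}V\|_1\lesssim M'^{\,\gamma-d}$ over $M'>M$. In case (C) it is immediate.

Put $U=V^0*|u|^2$, $U'=V^0*(|u|^2-\iota|w|^2)$ and $F^1(g)=(V^1*|g|^2)g$. Then
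$$G=U'w+G',\qquad G'=\big(P(Uu)-UPu\big)+PF^1(u)-\iota F^1(w).$$
The sources are real-linear in $G$, so we treat $U'w$ and $G'$ separately.

*Step 1: the term $U'w$.* Since $U'$ is real, its contributions to $\mathfrak m$, $\mathfrak p$, $\mathfrak e$ are respectively
$$0,\qquad-2\rho\nabla U',\qquad-j\cdot\nabla U'.$$
So it suffices to show that
$$\int_J\int N^{-1}|\nabla U'|\,|w|\,\big(|w|+N^{-1}|\nabla w|\big)\lesssim N^{\gamma-3}B_N^2.\tag{5.5}$$

If $\iota=0$, then $N^{-1}|\nabla U'|\lesssim\Gamma_N*|u|^2$, and both $w$ and $N^{-1}\nabla w$ are middle.

If $\iota=1$, then $|u|^2-|w|^2=\operatorname{Re}\big(u_{>N}\,\overline{(u+w)}\big)$. The spectrum of $V^0$ lies in $|\xi|\le N/32$, so in $U'$ we may replace $u+w$ by $(u+w)_{>N/4}$. Both factors are then high, while $w$ and $N^{-1}\nabla w$ are low.

In either case, (5.5) follows from (5.4), Lemma 4(c) and (4.1).

*Step 2: test functions.* Call $f$ a *test function* if its spectrum lies in $|\xi|\le8N$, it is low at scale $N$, and $f_{>2^{-10}N}$ is high at scale $N$. In that case $Pf$ is also a test function, and $f_{>K}$ is middle for every $K\ge2^{-10}N$.

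After integration by parts, the contributions of $G'$ to the three normalized integrals in the lemma are bounded by $2|\langle G',f\rangle|$, with
$$f=\phi w,\qquad f=N^{-1}(2\phi\,\partial_kw+w\,\partial_k\phi),\qquad f=N^{-2}\big(-2\nabla\cdot(\phi\nabla w)+\Psi w\big).$$
Here $\Psi=\phi W+V*(\phi\rho)$, and the third function occurs only when $\iota=1$. We check that all three are test functions.

The condition on the spectrum is clear. When $\iota=1$, (3.5) gives $|\Psi|\lesssim N^2$. Thus $f\prec w$ in every case, and $f$ is low.

Write $w=w'+w''$ with $w'=P_{\le2^{-20}N}w$, so that $w''$ is high. Insert this splitting into $f$, keeping $\phi$ and $\Psi$ fixed. The terms containing $w''$ are $\prec w''$. The terms containing $w'$ are annihilated by $P_{>2^{-10}N}$, except for $N^{-2}\Psi w'$.

In this last term, the part coming from $P_{\le2^{-15}N}V$ is annihilated as well. So we may replace $V$ in $\Psi$ by $V'=P_{>2^{-15}N}V$. Convolution with $V'$ annihilates $|w'|^2$ and $\phi|w'|^2$, and $|\rho-|w'|^2|\lesssim\|w\|_\infty|w''|$. What remains is therefore bounded pointwise by
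$$CN^{-2}\|w\|_{L^\infty_{t,x}}^2\,\big(|V'|*|w''|\big).$$
This is $\prec w''$, by (3.5) and the bound $O(N^{\gamma-d})$ on the mass of $|V'|$. Hence $f_{>2^{-10}N}$ is high.

It remains to prove that $\int_J|\langle G',f\rangle|\,dt\lesssim\Sigma_N$ for every test function $f$.

*Step 3: the commutator.* The symbol of $P$ is constant on $|\xi|\le N/2$ and on $|\xi|\ge2N$. The spectrum of $U$ lies in $|\xi|\le N/32$. Hence
$$P(Uu)-UPu=P(U\tilde u)-UP\tilde u,\qquad\tilde u=u_{\le4N}-u_{\le N/8}.$$
This function has spectrum in $|\xi|>N/16$, so we may replace $f$ by $f_{>N/32}$. If $k$ is the kernel of $P$, the commutator equals
$$-\int_0^1\!\!\int k(z)\,z\cdot\nabla U(x-\tau z)\,\tilde u(x-z)\,dz\,d\tau.$$
We have $\int|z||k(z)|\,dz\lesssim N^{-1}$ and $|\nabla U|\lesssim N\Gamma_N*|u|^2$. By Lemma 4(c) and translation invariance, the contribution is at most a constant times
$$N^{\gamma-3}[\tilde u,u]\,[f_{>N/32},u].$$
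Both $\tilde u$ and $f_{>N/32}$ are middle, so this is $O(N^{\gamma-3}B_N^2)$.

*Step 4: the terms containing $V^1$.* We must sum, over $M\ge N/32$, the quantities
$$T_M=\int_J\Big|\iint (P_MV)(x-y)\,|g(y)|^2\,g(x)\overline{f(x)}\,dx\,dy\Big|\,dt,$$
where $g\in\{u,w\}$ and $f$ is a test function.

Put $L=N$ if $M\le2^7N$, and $L=M$ otherwise. Thus $L\sim M$ and $L\ge N$. In this step, low, high and middle refer to scale $L$.

Write $g=g^-+g^+$ and $f=f^-+f^+$, where the minus sign denotes $P_{\le M/16}$. The spectrum of $P_MV$ lies in $M/2\le|\xi|\le2M$. So the products $|g^-|^2$, $g^-\overline{f^-}$ and $g_{>2^9L}\bar f$ contribute nothing, and we may make the replacements
$$|g|^2\ \to\ |g^+|^2+2\operatorname{Re}\big(g^+\overline{g^-}\big),\qquad g\bar f\ \to\ (g_{\le2^9L}-g^-)\bar f+g^-\overline{f^+}.$$

Each term in $y$ is now a high function times a function that is high or low. Each term in $x$ is a low function times a middle function. For the last term, note that $f^+$ is middle if $L=N$ and vanishes otherwise.

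Apply Lemma 4(c), pairing the high factor in $y$ with the low factor in $x$. Pair the other factor in $y$ with the middle factor. By (5.4) and (4.1), $T_M\lesssim L^{\gamma-3}B_L^2$. Summing over $M$ gives $O(\Sigma_N)$. ∎

## 6. Two interaction estimates

For $n=1$ and $n=d$, fix a radial Schwartz function $\varphi_n\ge0$ on $\mathbb R^n$ with integral $1$. We require that it is positive on the closed unit ball and has spectrum in $|\xi|\le2^{-20}$. One can take a multiple of $\eta^2$, where $\widehat\eta\ge0$ is a radial bump supported in $|\xi|\le2^{-21}$.

**Lemma 6 (equal frequencies).** *Let $N\ge N_\flat$, and let $w=u_N$ or $w=u_{\le N}$. With $\alpha=\|w\|_{L^\infty_tL^2_x}$,*
$$[w,w]^2\lesssim N\alpha^2(\alpha^2+\Sigma_N).$$

**Proof.** Let $a=|\cdot|*\big(N^d\varphi_d(N\cdot)\big)$. This function is smooth, even and convex. Its gradient is bounded by $1$ and has spectrum in $|\xi|\le2^{-20}N$. Set
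$$\mathcal M(t)=\iint\nabla a(x-y)\cdot j(x)\,\rho(y)\,dx\,dy,$$
so that $|\mathcal M|\lesssim N\alpha^4$. By (5.1) and (5.2), with the derivatives of $a$ evaluated at $x-y$,
$$\begin{aligned}\mathcal M'={}&\iint(-\Delta^2a)\,\rho(x)\rho(y)\\
&+\iint\partial_k\partial_la\,\Big(4\operatorname{Re}(\partial_k\bar w\,\partial_lw)(x)\rho(y)-j_k(x)j_l(y)\Big)\\
&-2\iota\iint\nabla a\cdot\nabla W(x)\,\rho(x)\rho(y)\\
&+\iint\nabla a\cdot\big(\mathfrak p(x)\rho(y)+j(x)\mathfrak m(y)\big).\end{aligned}$$

The second line is nonnegative. Indeed, the Hessian of $a$ is even and positive semidefinite, and for every unit vector $\nu$,
$$|\nu\cdot j(x)|\,|\nu\cdot j(y)|\le2|\partial_\nu w(x)|^2\rho(y)+2|\partial_\nu w(y)|^2\rho(x).$$

The third line is also nonnegative. To see this, replace $V$ by $V_\tau=e^{\tau\Delta}V$, which is smooth, radial and nonincreasing. After symmetrization the line becomes
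$$-\iota\iiint\big(\nabla a(x-y)-\nabla a(z-y)\big)\cdot\nabla V_\tau(x-z)\,\rho(x)\rho(y)\rho(z).$$
This is nonnegative because $a$ is convex and $-\nabla V_\tau(x-z)$ is a nonnegative multiple of $x-z$. Now let $\tau\to0$.

By Lemma 5, the time integral of the fourth line is $O(N\alpha^2\Sigma_N)$. Therefore
$$\int_J\iint(-\Delta^2a)(x-y)\,\rho(x)\rho(y)\lesssim\mathcal R:=N\alpha^2(\alpha^2+\Sigma_N).$$

Let $R\ge1/(2N)$. If $d\ge4$, then $-\Delta^2|x|=(d-1)(d-3)|x|^{-3}$. Hence $-\Delta^2a\gtrsim R^{-3}1_{|x|\le R}$, and Lemma 4(a) gives $I_R(w,w)\lesssim R^3\mathcal R$.

If $d=3$, then $-\Delta^2a=8\pi N^3\varphi_3(N\cdot)$, so Lemma 4(a) gives $I_{1/N}(w,w)\lesssim N^{-3}\mathcal R$. A ball of radius $R$ is covered by $O((NR)^3)$ balls of radius $1/N$. So again $I_R(w,w)\lesssim R^3\mathcal R$.

Lemma 4(b) completes the proof. ∎

The next lemma is a nonlocal version of the directional estimate in [13].

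**Lemma 7 (separated frequencies).** *There is a dyadic $C_1=C_1(d,\gamma)\ge1$ such that, whenever $N\ge N_\flat$, $K\le N/2$ and $L\ge C_1N$,*
$$[u_K,u_L]^2\lesssim\frac{N^2}{L}\big(c_N^2c_L^2+c_N^2\Sigma_L+c_L^2\Sigma_N\big).$$

**Proof.** Let $\kappa=\kappa(d)>0$ be small. Use a smooth partition of unity to split $u_L$ into $O(1)$ pieces $w=p(D/L)u$. Each piece has spectrum in a ball $|\xi-\xi_0|\le\kappa L$ with $|\xi_0|\ge L/2$, and satisfies $\|w\|_2\lesssim c_L$. It suffices to treat one piece.

Put $\nu=\xi_0/|\xi_0|$ and $v=u_{\le N}$. In this proof, $e$, $W$, $j_v$ and $\mathfrak e$ belong to $v$, while $j_w$ and $\mathfrak m$ belong to $w$.

Let $\Phi(\tau)=\int_{-\infty}^{N\tau}\varphi_1$. For $h\in\mathbb R$ define
$$\phi_h(t,y)=\int\Phi\big(\nu\cdot(x-y)-h\big)|w(t,x)|^2dx,$$
$$\tilde\phi_h(t,x)=\int\Phi\big(\nu\cdot(x-y)-h\big)e(t,y)\,dy,$$
$$\psi_h(t,y)=\int\Phi'\big(\nu\cdot(x-y)-h\big)|w(t,x)|^2dx.$$
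Then $\psi_h\ge0$, $\nabla\phi_h=-\nu\psi_h$, and $\psi_h(t,y+z)=\psi_{h+\nu\cdot z}(t,y)$. Both $\phi_h$ and $\tilde\phi_h$ have spectrum in $|\xi|\le2^{-20}N$. By (3.3), $|\phi_h|\lesssim c_L^2$ and $|\tilde\phi_h|\lesssim N^2c_N^2$.

We will bound the finite quantity
$$X=\sup_h\int_J\int\psi_h\,e\,dy\,dt.$$
Translating $w$ or $e$ in this integral only changes $h$.

Consider $\mathcal N_h(t)=\int\phi_he\,dy$. It satisfies $|\mathcal N_h|\lesssim N^2c_N^2c_L^2$. By (5.1),
$$\mathcal N_h'=\iint\Phi'\big(\nu\cdot(x-y)-h\big)\,\nu\cdot j_w(x)\,e(y)+\int\tilde\phi_h\,\mathfrak m+\int\phi_h\,\partial_te.\tag{6.1}$$

*The main term.* We have
$$\nu\cdot j_w\ge L|w|^2-2|w|\,|(\nabla-i\xi_0)w|.$$
The function $(\nabla-i\xi_0)w$ is the convolution of $w$ with a kernel of $L^1$ norm at most $C(d)\kappa L$. Apply the Cauchy–Schwarz and Minkowski inequalities, and fix $\kappa$ small. The time integral of the first term of (6.1) is then at least
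$$L\int_J\int\psi_he-\tfrac14LX.$$

*The sources.* Expand the last term of (6.1) by (5.3). Lemma 5, at scales $L$ and $N$ respectively, gives
$$\int_J\Big|\int\tilde\phi_h\mathfrak m\Big|\lesssim N^2c_N^2\Sigma_L,\qquad\int_J\Big|\int\phi_h\mathfrak e\Big|\lesssim N^2c_L^2\Sigma_N.$$

*The local flux.* We have $N^{-1}\Delta v\prec\nabla v$. By (3.5), we also have $W|j_v|\lesssim\|W\|_\infty^{1/2}e\lesssim Ne$. Hence
$$\int_J\int\psi_h\big(|\nabla v||\Delta v|+W|j_v|\big)\lesssim NX.$$

*The nonlocal flux.* In case (C), the remaining term of (5.3) equals $\frac12\int Wj_v\cdot\nabla\phi_h$, which we have just estimated. In case (H) it equals
$$\frac12\iint j_v(y)\cdot\nabla V(y-y')\,\big(\phi_h(y')-\phi_h(y)\big)\,|v(y')|^2\,dy\,dy'.\tag{6.2}$$
This integral converges absolutely, since $\phi_h$ is Lipschitz and $\gamma<d$. The identity follows by approximating $V$ with $(|x|^2+\tau)^{-\gamma/2}$.

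For $|y-y'|\le R$ we have
$$|\phi_h(y')-\phi_h(y)|\le\int_{-R}^R\psi_{h+\tau}(y)\,d\tau.$$
Since $0\le W_R\le W$, we also have $W_R|j_v|\lesssim\|W_R\|_\infty^{1/2}e$. So the time integral of (6.2) is bounded in absolute value by a constant times
$$\sum_R\frac1R\int_{-R}^R\int_J\int\psi_{h+\tau}\,W_R\,|j_v|\,dy\,dt\,d\tau\lesssim\sum_R\|W_R\|_{L^\infty_{t,x}}^{1/2}X\lesssim NX.$$
The last step uses (3.6).

*Conclusion.* Integrate (6.1) over $J$ and take the supremum over $h$. We obtain
$$\tfrac34LX\le CNX+CN^2\big(c_N^2c_L^2+c_N^2\Sigma_L+c_L^2\Sigma_N\big).$$
Choose $C_1\ge4C$. Then the term $CNX$ is absorbed, and $X$ obeys the bound stated in the lemma.

It remains to show that $[u_K,w]^2\lesssim X$. We have $\Phi'\gtrsim N$ on $[-1/N,1/N]$. A ball of radius $R\ge1/N$ is covered by $O(NR)$ slabs of width $1/N$ orthogonal to $\nu$. Hence $I_R(\nabla v,w)\lesssim RX$ for such $R$.

Since $K\le N/2$, we have $u_K=P_Kv$, and so $Ku_K\prec\nabla v$. For $R\ge1/(2K)$ it follows that
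$$R^{-3}I_R(u_K,w)\lesssim(RK)^{-2}X\lesssim X.$$
Lemma 4(b) completes the proof. ∎

## 7. Proof of Proposition 3

Define
$$Y_N=\sup_{M\ge N}M^{\gamma-3}c_M^{-2}B_M^2.$$
This is finite because $B_M$ decays rapidly. By (3.1),
$$\Sigma_M\lesssim c_M^2Y_N\qquad(M\ge N).\tag{7.1}$$
Put $C_0=2AC_1$. This constant depends only on $d$ and $\gamma$.

### Step 1: the recursion

We claim that
$$Y_N\le\varepsilon^{1/2}\big(1+Y_{N/C_0}\big)\qquad\text{for }N\ge C_0N_\flat.\tag{7.2}$$
Fix such an $N$ and write $Y=Y_{N/C_0}$. We first show that
$$[u_K,u_L]^2\lesssim\frac NL\,Nc_N^4\,(1+Y)\qquad\text{for }K\le AN,\ L>N/A.\tag{7.3}$$

Suppose that $K\le L/(2C_1)$. Let $M=\min(L/C_1,2AN)$. Then $K\le M/2$, $L\ge C_1M$, and $N/C_0\le M\le2AN$. Lemma 7 at scale $M$ and (7.1) give
$$[u_K,u_L]^2\lesssim L^{-1}M^2c_M^2c_L^2(1+Y).$$
Since $M\sim N$ and $c_L\lesssim c_N$, this proves (7.3).

Suppose instead that $K>L/(2C_1)$. Then $K$ and $L$ both lie in $[N/C_0,C_0N]$. In this case (7.3) follows from Lemma 4(a), Lemma 6 and (7.1).

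We treat the very low frequencies separately. Choose a dyadic $K_0\sim N^{-3}\Lambda^{-6}$. By Lemma 4(b), mass conservation, (3.4) and (3.1),
$$[u_{\le K_0},u_{>N/A}]^2\lesssim K_0\Lambda^6\lesssim N^{-3}\le Nc_N^4.$$
Since $N\ge N_*^{1/2}$, there are $O(\log N)$ dyadic numbers $K$ in $(K_0,AN]$. Sum the square root of (7.3) over these $K$ and over $L>N/A$. This gives
$$B_N^2\lesssim(\log N)^2Nc_N^4(1+Y).$$
Using $\gamma-2=2\sigma$ and (3.2), we get
$$N^{\gamma-3}c_N^{-2}B_N^2\lesssim(\log N)^2N^{2\sigma}c_N^2\,(1+Y)\le\varepsilon^{3/4}\big(1+Y_{N/C_0}\big).$$
This holds for every $N\ge C_0N_\flat$, and $Y_N$ is nonincreasing in $N$. Since $\varepsilon\to0$ as $N_*\to\infty$, (7.2) follows.

### Step 2: a polynomial bound

For $1\le M\le N_*$, Lemma 4(b), (3.1) and (3.4) give
$$M^{\gamma-3}c_M^{-2}B_M^2\le CM^\gamma\Lambda^6\le N_*^4\Lambda^6.$$
So $Y_{N/C_0}\le Y_N+N_*^4\Lambda^6$ whenever $C_0N_\flat\le N\le N_*$. Insert this into (7.2) and absorb the finite quantity $Y_N$. We obtain
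$$Y_N\le N_*^4\Lambda^6=N_*^{4+18/\theta}\qquad(C_0N_\flat\le N\le N_*).\tag{7.4}$$

### Step 3: iteration and the choice of $b$

Let $n$ be the largest integer with $C_0^{n+1}\le\varepsilon^{-1/2}$. Then $N_*/C_0^n\ge C_0N_\flat$. For large $N_*$ we also have $n\ge\log(1/\varepsilon)/(4\log C_0)$. Therefore
$$\varepsilon^{n/2}\le\exp\Big(-\frac{\log^2(1/\varepsilon)}{8\log C_0}\Big)=N_*^{-b^2/(8\log C_0)}.$$
We now fix $b$ by
$$b^2=8\,(5+18/\theta)\log C_0.$$
Apply (7.2) $n$ times, starting from $N=N_*$, and then use (7.4). The result is
$$Y_{N_*}\le2\varepsilon^{1/2}+\varepsilon^{n/2}N_*^{4+18/\theta}\le2\varepsilon^{1/2}+N_*^{-1}.\tag{7.5}$$
The right side tends to $0$ as $N_*\to\infty$, and it does not depend on $u$ or $J$.

### Step 4: improving the energy bound

Let $N\ge N_*$ and $t\in J$. Take $\phi=1$ in (5.3) and in Lemma 5. With (7.1), this gives
$$\big|E(u_{\le N}(t))-E(u_{\le N}(0))\big|\lesssim N^2\Sigma_N\lesssim N^2c_N^2\,Y_{N_*}.$$
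By (2.3) and (7.5), $E(u_{\le N}(t))\le2N^2c_N^2$ once $N_*$ is large.

### Step 5: improving the spacetime bound

Let $(f,K,\alpha)$ be either $(u_{\le N_*},N_*,1)$, or $(u_K,K,c_K)$ with $K>N_*$. By mass conservation, (3.3), Lemma 6, (7.1) and (7.5),
$$\|f\|_{L^\infty_tL^2_x}\lesssim\alpha,\qquad[f,f]^2\lesssim K\alpha^4.$$
Lemma 4(b) gives $\|f\|_{L^4_{t,x}}^4\lesssim K^{d-2}\alpha^4$. By the Bernstein and Hölder inequalities,
$$\|f\|_{L^6_tL^\infty_x}\lesssim K^{d/3}\|f\|_{L^6_tL^3_x}\le K^{d/3}\|f\|_{L^4_{t,x}}^{2/3}\|f\|_{L^\infty_tL^2_x}^{1/3}\lesssim K^{d/r_0}\alpha.$$
Since $1/r=(1-\theta)/r_0$ and $\theta d/r_0=\sigma$, interpolation gives
$$\|f\|_Z\lesssim\|f\|_{L^6_tL^{r_0}_x}^{1-\theta}K^\sigma\alpha^\theta.$$
By (3.4), the $L^6_tL^{r_0}_x$ norm is $O(N_*\Lambda)$ for $u_{\le N_*}$, and $O(K^{-\sigma}N_*\Lambda)$ for $u_K$. Summing the pieces,
$$\|u\|_{Z(J)}\lesssim(N_*\Lambda)^{1-\theta}\Big(N_*^\sigma+\sum_{K>N_*}e^{-\theta b\sqrt{\log K}}\Big)\lesssim N_*^2\Lambda^{1-\theta}=\frac{\Lambda}{N_*}.$$
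Thus $\|u\|_{Z(J)}\le\Lambda/2$ for large $N_*$.

Both bounds in (B) have been improved. This proves Proposition 3, and hence Theorems 1 and 2. ∎
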